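\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=2.2em}
\setlist[itemize]{leftmargin=1.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lmb}{\lambda}
\newcommand{\omg}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
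\newcommand{\calG}{\mathcal G}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\Ub}{\overline{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Euler equations in the octahedral fundamental domain: a short proof of well-posedness and singularity formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D incompressible Euler equations in the cone $\{x_1>x_2>x_3>0\}$. Elgindi and Jeong showed that they are locally well-posed there for $C^\alpha$ vorticities, $0<\alpha<1$, which need not decay or vanish on the boundary, and that smooth, compactly supported data can blow up in finite time. We give a short, self-contained proof. The H\"older estimate for the velocity gradient comes from comparison with an explicit piecewise linear field, by one argument that covers the faces, the edges and the vertex. Existence and uniqueness then follow together from the Picard--Lindel\"of theorem, and blow-up from a Riccati inequality at the vertex.
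\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the motion of an ideal fluid in the cone
\[
U=\{x\in\bbR^3: x_1>x_2>x_3>0\}.
\]
The velocity $u$ is tangent to $\rd U$ and solves the Euler equations
\begin{equation}\label{eq:Euler}
\rd_tu+u\cdot\nb u=-\nb p,\qquad \dv u=0 .
\end{equation}
We work with the equivalent equation for the vorticity $\omg=\curl u$,
\begin{equation}\label{eq:vort}
\rd_t\omg+u\cdot\nb\omg=[\nb u]\omg ,
\end{equation}
where $\nb u=(\rd_ju^i)$ is the Jacobian matrix. Our aim is to give a simple proof of the well-posedness and blow-up theorems of Elgindi and Jeong \cite{EJ} for this problem.

\subsection{Octahedral Symmetry}

Let $\calG$ be the group of the $48$ signed permutation matrices. The reflections in $\calG$ fix the \emph{mirrors} $\{x_i=0\}$ and $\{x_i=\pm x_j\}$, which cut $\bbR^3$ into the cones $gU$, $g\in\calG$. We describe $U$ by the dual bases
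\[
\ell_1=x_1-x_2,\quad \ell_2=x_2-x_3,\quad \ell_3=x_3;\qquad a_1=(1,0,0),\quad a_2=(1,1,0),\quad a_3=(1,1,1).
\]
Thus $x=\sum_i\ell_i(x)a_i$, and $U$ is the set where all $\ell_i$ are positive. Its faces are $\Sigma_i=\Ub\cap\{\ell_i=0\}$. The faces $\Sigma_1$ and $\Sigma_3$ meet at a right angle along the edge
\[
E=\{sa_2:s\ge0\}.
\]

\begin{definition}
A continuous vector field $v$ on $\Ub$ is \emph{tangent} if $\ell_i(v)=0$ on $\Sigma_i$ for $i=1,2,3$. A field $v$ on $\bbR^3$ is \emph{equivariant} if $v(gx)=gv(x)$ for all $g\in\calG$. We write $Dv=(\dv v,\curl v)$.
\end{definition}

We extend tangent fields to $\bbR^3$ equivariantly. Pairs $F=(f,\omg)$, consisting of a divergence and a vorticity, are extended off the mirrors by
\[
f(gx)=f(x),\qquad \omg(gx)=(\det g)\,g\,\omg(x).
\]
Extensions keep the same name. We shall use four elementary facts.
\begin{enumerate}[label=(S\arabic*)]
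\item\label{S1} Let $y^*\in\Ub$ be the decreasing rearrangement of $(|y_1|,|y_2|,|y_3|)$. Then $|y^*-x|\le|y-x|$ for all $x\in\Ub$, because $x\cdot y\le x\cdot y^*$.
\item\label{S2} Tangent fields are exactly the restrictions of continuous equivariant fields, because the stabilizer of $x\in\Ub$ is generated by the reflections in the faces containing $x$. If a tangent field $v$ is Lipschitz, its extension is therefore Lipschitz with the same constant, and the distribution $Dv$ on $\bbR^3$ is the extension of $Dv|_U$.
\item\label{S3} If $\omg\in C(\Ub)$ is divergence-free in $U$, then its extension is divergence-free in $\bbR^3$. Indeed, the divergence theorem holds for $\omg$ in each $gU$ (translate inwards and mollify), and the normal component of $\omg$ does not jump across a face.
\item\label{S4} If $\Phi_s$ is a continuous family of equivariant homeomorphisms of $\bbR^3$ with $\Phi_0=\id$, then each $\Phi_s$ maps $U$, $\Sigma_i$ and $E$ onto themselves. Indeed, $\Phi_s^{\pm1}$ preserve every mirror, so $\Phi_s$ permutes the cones $gU$, and by continuity the permutation is trivial.
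\end{enumerate}

Periodic flows with this symmetry go back to Kida \cite{K}. Elgindi and Jeong used symmetry to treat vorticities without decay in \cite{EJ1}, and corners to produce singularities in \cite{EJB,EJE}. In \cite{EJ}, where $U$ and $\calG$ are called $\tilde U$ and $\tilde{\mathcal O}$, the two ideas meet. The main difficulty there is a H\"older estimate for double Riesz transforms, which is reduced, edge by edge, to estimates in planar sectors. We know of no other proof of their theorems. For recent work on the regularity of 2D flows in sectors, see Choi \cite{Ch} and Guo \cite{G}.

\subsection{Main Results}

Fix $0<\alpha<1$ and put $\brk{x}=1+|x|$. Let $X=X^\alpha$ be the space of functions on $\Ub$ with finite norm
\[
\nrm{f}_X=\nrm{f}_{L^\infty}+[f],\qquad [f]=[f]_\alpha=\sup_{x\ne y}\ \brk{x}^\alpha\,\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
This is the space $C^\alpha\cap\mathring C^\alpha$ of \cite{EJ}, whose norm is equivalent to the sum of $\nrm{f}_{L^\infty}$ and the $C^\alpha$ seminorms of $f$ and $|x|^\alpha f$. To see this, note that $|x|^\alpha f(x)-|y|^\alpha f(y)$ and $|x|^\alpha(f(x)-f(y))$ differ by at most $\nrm{f}_{L^\infty}|x-y|^\alpha$.

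\begin{definition}\label{def:sol}
A vector field $\omg\in X$ is \emph{admissible} if $\dv\omg=0$ in $U$ and
\begin{equation}\label{eq:edge}
a_2\cdot\omg=\omg^1+\omg^2=0\quad\text{on }E.
\end{equation}
Its \emph{velocity} is the unique tangent field $u$ of at most linear growth with $Du=(0,\omg)$; it is given by the Biot--Savart law (Lemma \ref{lem:BS}). A \emph{solution} on $[0,T)$ is a family of admissible fields
\begin{equation}\label{eq:class}
\omg\in C([0,T);L^\infty)\cap L^\infty_{loc}([0,T);X)
\end{equation}
which, together with its velocity, satisfies \eqref{eq:vort} in the sense of distributions.
\end{definition}

\begin{customthm}{A}[Local well-posedness]\label{thm:A}
For every admissible $\omg_0\in X^\alpha$ there is a solution on a maximal interval $[0,T^*)$, with $T^*\ge c/\nrm{\omg_0}_X$, and every solution with the same data is a restriction of it. In particular, \eqref{eq:edge} holds for all $t<T^*$. Moreover:
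\begin{enumerate}[label=\upshape(\roman*)]
\item If $T^*<\infty$, then
\begin{equation}\label{eq:BKM}
\nrm{\omg(t)}_X\ge\frac{c}{T^*-t}\qquad\text{and}\qquad\int_0^{T^*}\nrm{\omg(t)}_{L^\infty}\,dt=+\infty .
\end{equation}
\item The solution is continuous in time with values in $X^\beta$ for all $0<\beta<\alpha$, and its composition with the flow is continuous with values in $X^\alpha$. If $\omg_0\in X^\gamma$ for some $\gamma\in(\alpha,1)$, for instance if $\omg_0$ is smooth and compactly supported, then $\omg\in C([0,T^*);X^\alpha)$.
\end{enumerate}
\end{customthm}

By \eqref{eq:edge}, the initial vorticity at the vertex has the form $\omg_0(0)=(-\lmb_0,\lmb_0,\mu_0)$. Let $(\lmb,\mu)$ be the solution of
\begin{equation}\label{eq:ODE}
\dot\lmb=\tfrac13\lmb(2\mu-\lmb),\qquad \dot\mu=\tfrac13\mu(2\lmb-\mu)
\end{equation}
with data $(\lmb_0,\mu_0)$, and let $T_0$ be its lifespan.

\begin{customthm}{B}[Finite-time singularity formation]\label{thm:B}
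Let $\omg_0$ be admissible, and suppose that the smallest of the three numbers $0,\lmb_0,\mu_0$ lies below the other two. This is so under either of the conditions
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\lmb_0\ne\mu_0$ and $\lmb_0\mu_0\ne0$;
\item $\lmb_0=\mu_0>0$.
\end{enumerate}
Then $T^*\le T_0<\infty$. Hence \eqref{eq:BKM} holds, and $\nrm{\omg(t)}_{L^\infty}$ is unbounded as $t\to T^*$. Moreover $\omg(t,0)=(-\lmb(t),\lmb(t),\mu(t))$ for $t<T^*$, so that $\lim_{t\to T^*}\nrm{\omg(t)}_{L^\infty}=+\infty$ if $T^*=T_0$. Every pair $(\lmb_0,\mu_0)$ is realized by an admissible $\omg_0\in C_c^\infty(\Ub)$.
\end{customthm}

\begin{remark}\label{rem:compare}
The hypotheses above cover those of \cite[Theorems A and B]{EJ}. The conclusions are worded differently in two places, at which the statements of \cite{EJ} go beyond what is proved there.
\begin{itemize}
\item In \cite{EJ} the solution is said to lie in $C([0,T);X^\alpha)$, while the construction gives $L^\infty([0,T);X^\alpha)$. Norm continuity is in fact false for some admissible data; see Example \ref{ex}. Theorem \ref{thm:A} gives it for smoother data, and our uniqueness class contains $C([0,T);X^\alpha)$.
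\item In \cite{EJ} blow-up is written as $\liminf_{t\to T^*}\nrm{\omg(t)}_{L^\infty}=+\infty$. The proof there assumes that the solution is global, bounds $\nrm{\omg(t)}_{L^\infty}$ below by the solution of \eqref{eq:ODE}, and reaches a contradiction at $T_0$. Theorem \ref{thm:B} contains all of this. That argument does not exclude $T^*<T_0$, and in that case it says nothing about the $L^\infty$ norm near $T^*$. We obtain \eqref{eq:BKM} in every case. If $T^*<T_0$, however, we prove only that the upper limit is infinite, not the lower limit, and we do not know whether this case occurs.
\end{itemize}
\end{remark}

\subsection{Ideas of the proof}

\noindent(1) Local well-posedness (Theorem \ref{thm:A})

\medskip

The reflected vorticity jumps across the mirrors. Instead of estimating singular integrals of these jumps, we subtract them. Given $x\in U$, we write down a piecewise linear tangent field $w$ whose divergence and curl agree with those of $u$ at $x$. By \ref{S1}, the reflected data of $u-w$ are $O(|y-x|^\alpha)$ on all of $\bbR^3$, however close $x$ is to the boundary. An absolutely convergent integral then gives a Taylor expansion of $u$ at $x$, and these expansions imply $\nb u\in X$. The pointwise approach to Schauder estimates is due to Calder\'on and Zygmund \cite{CZ}; see also Campanato \cite{Ca}. The new ingredient is the field $w$.

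We then solve for the flow map as an ODE in a Banach space. This is a classical method \cite{EM}, \cite[Chapter 4]{MB}. Treating the div--curl system in Lagrangian variables as a perturbation of the Eulerian one follows Frisch and Zheligovsky \cite{FZ}; see also \cite{BF,R}. What makes it work here is that \eqref{eq:edge} becomes a \emph{linear} constraint on the flow map. We need neither a compactness argument nor a pressure estimate. Part (i) is the argument of Beale, Kato and Majda \cite{BKM}.

\medskip

\noindent(2) Finite-time singularity formation (Theorem \ref{thm:B})

\medskip

The boundary condition determines $\nb u(t,0)$ from $\omg(t,0)$, so \eqref{eq:vort} closes at the vertex for every solution. No comparison with a homogeneous solution is required. The gap between the two lowest eigenvalues of $\nb u(t,0)$ satisfies $\dot\delta\ge\delta^2/3$.

\medskip

From \cite{EJ} we take the following ideas: reflection and the cancellation it produces at infinity, the condition \eqref{eq:edge} and its necessity, the linear flows and the system \eqref{eq:ODE}, and the data \eqref{eq:data}. Everything we use is proved below.

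\subsubsection*{Other blow-up results for the 3D Euler equations}

Elgindi \cite{E} proved blow-up in $\bbR^3$ for $C^{1,\alpha}$ velocities with $\alpha$ small. Constructions from smooth data without boundary have recently been presented in \cite{OAI,ABC}. These works rest on other mechanisms, and we make no use of them.

\subsubsection*{Organization of the paper}

Section \ref{sec:velocity} constructs the velocity, and Section \ref{sec:estimate} estimates its gradient. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:lwp} and \ref{sec:blowup}.

\subsubsection*{Notations}

\begin{itemize}
\item Unless we say otherwise, the constants $C,c>0$ depend only on $\alpha$. Matrices carry the operator norm.
\item $B_r$ is the ball of radius $r$ about $0$. We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_r=\chi(\cdot/r)$.
\item $\calD$ is the linear map on matrices for which $Dv=\calD(\nb v)$.
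\item $\calV$ is the Banach space of tangent fields $v\in C^1(\Ub)$ with finite norm $\nrm{v}_\calV=\nrm{\nb v}_X$. This is a norm because tangent fields vanish at $0$.
\end{itemize}

\section{The velocity of a bounded vorticity}\label{sec:velocity}

Let $\Gamma(z)=-1/(4\pi|z|)$. For a pair $F=(f,\omg)$, put
\[
K(z)F=\frac{fz+\omg\times z}{4\pi|z|^3},\qquad\text{so that}\qquad K*F=\nb(\Gamma*f)-\curl(\Gamma*\omg).
\]
We have $|\nb^kK(z)|\le C|z|^{-2-k}$ for $k=0,1,2$. Since $\Delta=\nb\dv-\curl\curl$, compactly supported $v$ and $F$ satisfy
\begin{equation}\label{eq:K}
K*Dv=v,\qquad D(K*F)=F-(0,\nb\Gamma*\dv\omg).
\end{equation}

\begin{lemma}\label{lem:BS}
Let $F=(f,\omg)$ be bounded and continuous on $\Ub$, with $\dv\omg=0$ in $U$. There is exactly one continuous equivariant field $u=\calB F$ of at most linear growth with $Du=F$ in $\bbR^3$. It is given by $u=\lim_{R\to\infty}K*(\chi_RF)$, and
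\begin{equation}\label{eq:growth}
|u(x)|\le C\nrm{F}_{L^\infty}|x|.
\end{equation}
\end{lemma}

\begin{proof}
If an equivariant field $h$ is smooth and divergence-free near $0$, then
\begin{equation}\label{eq:Schur}
h(0)=0,\qquad\nb h(0)=0 .
\end{equation}
Indeed, $h$ is odd, and $\nb h(0)$ commutes with all sign changes and permutations, so it is a multiple of the identity with trace zero. Uniqueness follows: the difference of two solutions is harmonic, hence affine by Liouville's theorem, hence zero by \eqref{eq:Schur}.

For existence, normalize $\nrm{F}_{L^\infty}=1$. The fields $u_R=K*(\chi_RF)$ are continuous and equivariant. For $R>r$, the difference $h=u_R-u_r$ is smooth and divergence-free in $B_r$, and $|\nb^2h|\le C\int_{|y|\ge r}|y|^{-4}dy\le C/r$ in $B_{r/2}$. By \eqref{eq:Schur},
\[
|u_R(x)-u_r(x)|\le C|x|^2/r\qquad\text{for }|x|\le r/2 .
\]
So $u_R$ converges locally uniformly to some $u$. For $r=2|x|$ we have $|u_r(x)|\le C\int_{|y|\le4|x|}|x-y|^{-2}dy\le C|x|$, which gives \eqref{eq:growth}.

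Finally, \ref{S3} and \eqref{eq:K} give $Du_R=\chi_RF-(0,e_R)$ with $e_R=\nb\Gamma*(\omg\cdot\nb\chi_R)$. The vector $e_R(0)$ is fixed by all rotations in $\calG$, so it is zero. Also $|\nb e_R|\le C/R$ in $B_{R/2}$. Thus $e_R\to0$ locally uniformly, and $Du=F$.
\end{proof}

\section{H\"older estimates in the fundamental domain}\label{sec:estimate}

The purpose of this section is to prove the following result.

\begin{proposition}\label{prop:main}
Let $F=(f,\omg)\ne0$, with $f\in X$ and $\omg$ admissible. Then $u=\calB F$ belongs to $\calV$, and
\begin{equation}\label{eq:main}
\nrm{u}_\calV\le C\nrm{F}_X,\qquad \nrm{\nb u}_{L^\infty}\le C\nrm{F}_{L^\infty}\log\frac{e\nrm{F}_X}{\nrm{F}_{L^\infty}}.
\end{equation}
Conversely, every $v\in\calV$ has admissible curl and satisfies $v=\calB Dv$, so that
\begin{equation}\label{eq:coercive}
\nrm{v}_\calV\le C\nrm{Dv}_X .
\end{equation}
\end{proposition}

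\subsection{Explicit computations}\label{subsec:explicit}

For $\kappa\in\bbR^3$, the linear field $L_\kappa x=\sum_i\kappa_i\ell_i(x)a_i$ is tangent. Since $D(\ell_ia_j)=(\delta_{ij},\nb\ell_i\times a_j)$, we find
\begin{equation}\label{eq:linear}
\dv L_\kappa=\kappa_1+\kappa_2+\kappa_3,\qquad\curl L_\kappa=(\kappa_2-\kappa_3,\ \kappa_3-\kappa_2,\ \kappa_1-\kappa_2).
\end{equation}
Hence \emph{$\kappa\mapsto DL_\kappa$ is a linear bijection onto the constant pairs $(f,\omg)$ with $a_2\cdot\omg=0$}. The missing direction of vorticity is supplied by either of two shear flows:
\begin{equation}\label{eq:shear}
a_2\cdot\curl(\ell_3a_1)=1,\qquad a_2\cdot\curl(\ell_1a_3)=-2 .
\end{equation}

Now let $v\in\calV$. Differentiating $\ell_i(v)=0$ along $\Sigma_i$ shows that, at each point of $\Sigma_i$, the matrix $\nb v$ maps the plane $\{\ell_i=0\}$ into itself. Each $a_i$ spans the intersection of two of these planes, so
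\begin{equation}\label{eq:tangent}
[\nb v]a_2\parallel a_2\ \text{ on }E,\qquad \nb v(0)=L_\kappa\ \text{ for some }\kappa .
\end{equation}
On $E$ it also shows that $\rd_1v^3=\rd_2v^3=\rd_3(v^1-v^2)=0$. Therefore
\begin{equation}\label{eq:necessary}
a_2\cdot\curl v=\rd_2v^3-\rd_1v^3+\rd_3(v^1-v^2)=0\quad\text{on }E .
\end{equation}

\subsection{Main Lemmas}

The first lemma is the only place where the estimate uses \eqref{eq:edge}.

\begin{lemma}[Comparison field]\label{lem:comparison}
Let $F$ be as in Proposition \ref{prop:main}, and let $x\in U$. There is a Lipschitz tangent field $w$, linear near $x$, such that $Dw(x)=F(x)$ and, for almost every $y\in U$,
\begin{equation}\label{eq:w}
|\nb w(y)|\le C\nrm{F}_{L^\infty},\qquad|\nb w(y)-\nb w(x)|\le C[F]\Big(\frac{|y-x|}{\brk{x}}\Big)^{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\{i,j\}=\{1,3\}$ so that $d:=\ell_j(x)\ge\ell_i(x)$, and put
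\[
b=\min(\ell_i,2\ell_j)\,a_j .
\]
This field is Lipschitz. It is tangent, because $b=0$ on $\Sigma_j$ and $\ell_k(b)\equiv0$ for $k\ne j$. The function $2\ell_j-\ell_i$ is at least $d$ at $x$, and its gradient has length at most $3$. So $b(y)=\ell_i(y)a_j$ for $|y-x|<d/3$.

By \eqref{eq:shear} and \eqref{eq:linear}, we can choose first $\sigma\in\bbR$ and then $\kappa\in\bbR^3$, with
\[
|\sigma|\le C|a_2\cdot\omg(x)|,\qquad|\kappa|\le C|F(x)|,
\]
so that $w=\sigma b+L_\kappa$ satisfies $Dw(x)=F(x)$. The first bound in \eqref{eq:w} is then clear. The point $\ell_2(x)a_2\in E$ lies within distance $3d$ of $x$, so \eqref{eq:edge} gives $|\sigma|\le C[F](d/\brk{x})^\alpha$. The second bound follows, since $\nb w(y)-\nb w(x)$ vanishes for $|y-x|<d/3$ and is at most $C|\sigma|$ elsewhere.
\end{proof}

The second lemma is a standard interior estimate at a single point.

\begin{lemma}[Pointwise estimate]\label{lem:pointwise}
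Let $0<m\le N$ and $R>0$. Let $z$ be a continuous field on $x+B_{2R}$ whose distributional divergence and curl are functions, and suppose that
\[
|z(y)|\le mR,\qquad|Dz(y)|\le\min\{m,\,NR^{-\alpha}|y-x|^\alpha\}.
\]
Then $z$ is differentiable at $x$, with $|\nb z(x)|\le Cm\log(eN/m)$, and
\[
|z(y)-z(x)-\nb z(x)(y-x)|\le CNR^{-\alpha}|y-x|^{1+\alpha}\qquad\text{for }|y-x|\le R .
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $R^{-1}z(x+R\,\cdot)$, we may assume $x=0$ and $R=1$. The pair $H=D(\chi z)$ is supported in $B_2$ and satisfies $|H(y)|\le C\min\{m,N|y|^\alpha\}$. By \eqref{eq:K}, $z(\xi)=K*H(\xi)$ for $|\xi|\le1$. Define a matrix $Q$ by $Q\xi=\int(\xi\cdot\nb K)(-y)H(y)\,dy$. Splitting the next integral at $s=(m/N)^{1/\alpha}$, we get
\[
|Q|\le C\int_0^2\min\{m,Ns^\alpha\}\,\frac{ds}{s}\le Cm\log\frac{eN}{m}.
\]
Furthermore, for $|\xi|\le1$,
\begin{align*}
|z(\xi)-z(0)-Q\xi|&\le CN\int\big|K(\xi-y)-K(-y)-(\xi\cdot\nb K)(-y)\big|\,|y|^\alpha\,dy\\
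&\le CN\int_{|y|\le2|\xi|}\Big(\frac1{|\xi-y|^2}+\frac{|\xi|}{|y|^3}\Big)|y|^\alpha\,dy+CN\int_{|y|>2|\xi|}\frac{|\xi|^2}{|y|^4}\,|y|^\alpha\,dy .
\end{align*}
Since $0<\alpha<1$, both terms are at most $CN|\xi|^{1+\alpha}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Put $m=\nrm{F}_{L^\infty}$ and $N=\nrm{F}_X$. Fix $x\in U$, let $R=\brk{x}$, and take $w$ from Lemma \ref{lem:comparison}. Consider $z=u-w$ on $\bbR^3$. By \eqref{eq:growth} and \eqref{eq:w}, $|z|\le CmR$ in $x+B_{2R}$. By \ref{S2}, the identity $Dw(x)=F(x)$, \eqref{eq:w} and \ref{S1}, for almost every $y\in\bbR^3$ we have
\[
|Dz(y)|=|F(y^*)-Dw(y^*)|\le C\min\{m,NR^{-\alpha}|y^*-x|^\alpha\}\le C\min\{m,NR^{-\alpha}|y-x|^\alpha\}.
\]
So Lemma \ref{lem:pointwise} applies to $z$. By \eqref{eq:w} and the convexity of $U$, the field $w$ satisfies the conclusions of that lemma for $y\in U$. Adding the two, we see that $u$ is differentiable at $x$, that
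\[
|\nb u(x)|\le Cm\log(eN/m)\le CN,
\]
and that the affine map $P_x(y)=u(x)+\nb u(x)(y-x)$ satisfies
\begin{equation}\label{eq:Taylor}
|u(y)-P_x(y)|\le CN\brk{x}^{-\alpha}|y-x|^{1+\alpha}\qquad\text{for }y\in U,\ |y-x|\le\brk{x}.
\end{equation}

It remains to bound $[\nb u]$. Let $x,x'\in U$ and $r=|x-x'|$. If $r>\brk{x}/4$, the bound $|\nb u|\le CN$ suffices. Otherwise $\brk{x'}\ge\frac34\brk{x}\ge3r$. The four points $x$ and $x+ra_j/|a_j|$, $j=1,2,3$, lie in $U$ within distance $2r$ of both $x$ and $x'$. By \eqref{eq:Taylor}, $|P_x-P_{x'}|\le CN\brk{x}^{-\alpha}r^{1+\alpha}$ at these points. Subtracting the value at $x$ from the other three gives
\[
|(\nb u(x)-\nb u(x'))a_j|\le CN\brk{x}^{-\alpha}r^\alpha,\qquad j=1,2,3 .
\]
As the $a_j$ form a basis, $[\nb u]\le CN$. In particular $\nb u$ extends continuously to $\Ub$, and \eqref{eq:main} is proved.

If $v\in\calV$, then $\curl v$ is admissible by \eqref{eq:necessary}, and $v=\calB Dv$ by \ref{S2} and the uniqueness in Lemma \ref{lem:BS}. \qed

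\section{Local well-posedness}\label{sec:lwp}

We use two properties of $X$ that are immediate from its definition. First,
\begin{equation}\label{eq:product}
[fh]\le\nrm{f}_{L^\infty}[h]+[f]\nrm{h}_{L^\infty},
\end{equation}
so $X$ is a Banach algebra. Second, if $\Psi:\Ub\to\Ub$ fixes $0$ and is bi-Lipschitz with constant $\Lambda$, then $[f\circ\Psi]\le\Lambda^{2\alpha}[f]$.

\subsection{Estimates for the flow map}

Fix an admissible $\omg_0$, and define
\[
\calV_0=\{v\in\calV:\ a_2\cdot[\nb v]\omg_0=0\text{ on }E\},\qquad\calW=\{\Phi\in\calV_0:\ \nrm{\Phi-\id}_\calV\le\epsilon\}.
\]
Here $\epsilon\in(0,\frac12]$ will be fixed below in terms of $\alpha$. The set $\calV_0$ is a closed linear subspace of $\calV$, and it contains $\id$ by \eqref{eq:edge}.

Let $\Phi\in\calW$. By \ref{S2}, $\Phi-\id$ is a $\frac12$-Lipschitz map of $\bbR^3$. Hence $\id+s(\Phi-\id)$, $0\le s\le1$, is a family of equivariant homeomorphisms with bi-Lipschitz constant $2$. By \ref{S4}, $\Phi$ maps $U$, $\Sigma_i$ and $E$ onto themselves. Define the transported vorticity by
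\[
\omg_\Phi=\Omega_\Phi\circ\Phi^{-1},\qquad\Omega_\Phi=\frac{[\nb\Phi]\omg_0}{\det\nb\Phi}.
\]
Then $\nrm{\omg_\Phi}_X\le C\nrm{\omg_0}_X$. The field $\omg_\Phi$ is divergence-free, since $\int\omg_\Phi\cdot\nb\psi=\int\omg_0\cdot\nb(\psi\circ\Phi)=0$ for $\psi\in C_c^1(U)$. It satisfies \eqref{eq:edge} because $\Phi\in\calV_0$. So it is admissible, and we may set
\[
V(\Phi)=\big(\calB(0,\omg_\Phi)\big)\circ\Phi .
\]

\begin{lemma}\label{lem:Lip}
If $\epsilon$ is small enough, then $V$ maps $\calW$ into $\calV_0$, and
\[
\nrm{V(\Phi)}_\calV\le C\nrm{\omg_0}_X,\qquad\nrm{V(\Phi)-V(\Psi)}_\calV\le C\nrm{\omg_0}_X\nrm{\Phi-\Psi}_\calV .
\]
\end{lemma}

\begin{proof}
Write $\omg=\omg_\Phi$ and $u=\calB(0,\omg)$. The field $V(\Phi)=u\circ\Phi$ is tangent, and the first bound follows from \eqref{eq:main} and the chain rule. Since $(\nb u-\nb u^T)\omg=\omg\times\omg=0$, \eqref{eq:tangent} and \eqref{eq:edge} give
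\[
a_2\cdot[\nb u]\omg=\omg\cdot[\nb u]a_2=0\quad\text{on }E .
\]
As $[\nb V(\Phi)]\omg_0=(\det\nb\Phi)\,([\nb u]\omg)\circ\Phi$, this shows that $V(\Phi)\in\calV_0$.

Let $A_\Phi=(\nb\Phi)^{-1}$. Since $X$ is a Banach algebra and $\Omega_\Phi=(\det A_\Phi)[\nb\Phi]\omg_0$, we have
\[
\nrm{A_\Phi-I}_X\le2\epsilon,\qquad\nrm{A_\Phi-A_\Psi}_X\le4\nrm{\Phi-\Psi}_\calV,\qquad\nrm{\Omega_\Phi-\Omega_\Psi}_X\le C\nrm{\omg_0}_X\nrm{\Phi-\Psi}_\calV .
\]
Composed with $\Phi$, the equation $Du=(0,\omg)$ reads $\calD(\nb V(\Phi)A_\Phi)=(0,\Omega_\Phi)$. Subtract the same identity for $\Psi$. For $Z=V(\Phi)-V(\Psi)$ we obtain
\[
DZ=\calD\big(\nb Z\,(I-A_\Phi)\big)+\calD\big(\nb V(\Psi)(A_\Psi-A_\Phi)\big)+(0,\Omega_\Phi-\Omega_\Psi).
\]
Since $Z\in\calV$, \eqref{eq:coercive} yields $\nrm{Z}_\calV\le C\epsilon\nrm{Z}_\calV+C\nrm{\omg_0}_X\nrm{\Phi-\Psi}_\calV$. We fix $\epsilon$ so that $C\epsilon\le\frac12$.
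\end{proof}

The next lemma is the usual passage between Eulerian and Lagrangian variables.

\begin{lemma}\label{lem:Cauchy}
Let $\omg$ be a family of admissible fields in the class \eqref{eq:class}, and let $\Phi_t$ be the flow of its velocity $u$. Then $\Phi_t$ preserves $U$, $\Sigma_i$ and $E$, $\det\nb\Phi_t=1$, and $t\mapsto\Phi_t$ is locally Lipschitz with values in $\calV$. Moreover, $\omg$ is a solution if and only if Cauchy's formula holds:
\begin{equation}\label{eq:Cauchy}
\omg(t)\circ\Phi_t=[\nb\Phi_t]\,\omg(0).
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:main} to $\omg(t)$ and to $\omg(t)-\omg(s)$, we see that $\nb u$ is also in the class \eqref{eq:class}. The extension of $u$ is Lipschitz in $x$ and equivariant. So its flow is bi-Lipschitz, and \ref{S4} applies. In $U$ the flow is $C^1$, and
\begin{equation}\label{eq:variation}
\rd_t\nb\Phi_t=(\nb u(t)\circ\Phi_t)\nb\Phi_t .
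\end{equation}
In particular $\det\nb\Phi_t=1$. The coefficient $\nb u(t)\circ\Phi_t$ is bounded in $X$ on compact time intervals. Hence the series of iterated integrals that solves \eqref{eq:variation} converges in $X$, and \eqref{eq:variation} then shows that $\nb\Phi_t$ is locally Lipschitz in $t$ with values in $X$.

The map $(t,x)\mapsto(t,\Phi_t(x))$ is a measure-preserving $C^1$ diffeomorphism of $(0,T)\times U$. Changing variables in the weak form of \eqref{eq:vort}, with $C_c^1$ test functions, we find that \eqref{eq:vort} is equivalent to
\begin{equation}\label{eq:along}
\rd_t(\omg\circ\Phi_t)=([\nb u]\omg)\circ\Phi_t .
\end{equation}
By continuity, this is a linear ODE along each trajectory in $\Ub$. By \eqref{eq:variation}, its solution is \eqref{eq:Cauchy}.
\end{proof}

\subsection{Existence and uniqueness}

By Lemma \ref{lem:Lip} and the Picard--Lindel\"of theorem in $\calV_0$, the problem
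\begin{equation}\label{eq:Picard}
\frac{d}{dt}\Phi_t=V(\Phi_t),\qquad\Phi_0=\id,
\end{equation}
has a unique solution in $\calW$ for $0\le t\le c/\nrm{\omg_0}_X$.

\begin{proof}[Proof of uniqueness]
Let $\omg$ be any solution with data $\omg_0$, and let $\Phi_t$ be its flow. By \eqref{eq:Cauchy} and \eqref{eq:edge}, $\Phi_t\in\calV_0$. By Lemma \ref{lem:Cauchy}, for small $t$ we have $\Phi_t\in\calW$ and $\omg(t)=\omg_{\Phi_t}$. Thus $\Phi_t=\id+\int_0^tV(\Phi_s)\,ds$ pointwise in $x$, and also in $\calV_0$, since the integrand is continuous in that space. So $\Phi_t$ solves \eqref{eq:Picard}, and $\omg$ is determined for a short time. The set of times at which two solutions agree is closed by \eqref{eq:class}, and we can restart the argument at any such time.
\end{proof}

\begin{proof}[Proof of existence]
Let $\Phi_t$ solve \eqref{eq:Picard}, and put $\omg(t)=\omg_{\Phi_t}$. These fields are admissible and bounded in $X$. With constants depending on $\omg_0$, we have $|\Phi_t(x)-\Phi_s(x)|\le C|t-s||x|$, and therefore
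\[
|\omg(t,\Phi_t(x))-\omg(s,\Phi_t(x))|\le|\Omega_{\Phi_t}(x)-\Omega_{\Phi_s}(x)|+|\omg(s,\Phi_s(x))-\omg(s,\Phi_t(x))|\le C|t-s|^\alpha .
\]
So $\omg$ is in the class \eqref{eq:class}. By \eqref{eq:Picard}, $\Phi_t$ is the flow of its velocity. Hence $\det\nb\Phi_t=1$, the definition of $\omg_{\Phi_t}$ is \eqref{eq:Cauchy}, and $\omg$ is a solution. The velocity solves \eqref{eq:Euler}, because \eqref{eq:vort} says that $\rd_tu+u\cdot\nb u$ is curl-free in the convex set $U$.
\end{proof}

Gluing local solutions, we obtain a maximal one. It satisfies $T^*-t\ge c/\nrm{\omg(t)}_X$ for all $t<T^*$, which is the first half of \eqref{eq:BKM}.

\subsection{Continuation and regularity in time}

\begin{proof}[Proof of Theorem \ref{thm:A}\,{\upshape(i)}]
Put $m=\nrm{\omg}_{L^\infty}$, $N=\nrm{\omg}_X$ and $M=\nrm{\nb u}_{L^\infty}$. For two trajectories $x(t)\ne y(t)$, the weight $\rho=(\brk{x}/|x-y|)^\alpha$ satisfies $|\dot\rho|\le2M\rho$. By \eqref{eq:along}, \eqref{eq:product}, \eqref{eq:main} and the inequality $m\le CM$,
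\[
\Big|\frac{d}{dt}\omg(t,x)\Big|+\Big|\frac{d}{dt}\Big(\rho\,\big(\omg(t,x)-\omg(t,y)\big)\Big)\Big|\le Mm+3M[\omg]+m[\nb u]\le CMN .
\]
Integrating and taking suprema gives $N(t)\le N(0)+C\int_0^tMN\,ds$, so $N(t)\le N(0)\exp(C\int_0^tM\,ds)$. By \eqref{eq:main}, $M\le C(1+m)\log(e+N)$. Hence
\[
\log(e+N(t))\le\log(e+N(0))+C\int_0^t(1+m)\log(e+N)\,ds .
\]
If $T^*$ and $\int_0^{T^*}m\,dt$ were both finite, Gronwall's inequality would bound $N$ on $[0,T^*)$. This contradicts the first half of \eqref{eq:BKM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\,{\upshape(ii)}]
Continuity in $X^\beta$ follows from \eqref{eq:class} and the inequality
\[
[f]_\beta\le(2\nrm{f}_{L^\infty})^{1-\beta/\alpha}[f]_\alpha^{\beta/\alpha}.
\]
Continuity of $\omg(t)\circ\Phi_t$ in $X^\alpha$ follows from Lemma \ref{lem:Cauchy}. If $\omg_0\in X^\gamma$, the solutions in $X^\gamma$ and in $X^\alpha$ agree by uniqueness, and they have the same lifespan by (i). The first assertion, with $(\gamma,\alpha)$ in place of $(\alpha,\beta)$, finishes the proof.
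\end{proof}

The following example is not needed for the theorems, but justifies the first part of Remark \ref{rem:compare}. It uses the familiar fact that translation is not continuous in H\"older norms; compare \cite{MY}.

\begin{example}\label{ex}
Let $\theta(s)=\min\{1,|s-3|^\alpha\}$ and $\omg_0=(0,0,k+\theta(x_1))$ with $k\in\bbR$. This field is admissible. By \eqref{eq:linear}, the constant $k$ contributes $k(\frac23x_1-x_2)$ to $u_0^1$. So we can choose $k$ with $u_0^1(q)\ne0$ at $q=(3,1,\frac12)$. With constants depending on $\omg_0$, for small $t$ the point $q_t=\Phi_t(q)$ then satisfies $|q_t-q|\le Ct$ and $|(q_t)_1-3|\ge ct$. By \eqref{eq:Cauchy}, $\omg(t)=\omg_0\circ\Phi_t^{-1}+O(t)$ uniformly in $x$. So $h_t=\omg^3(t)-\omg_0^3$ satisfies
\[
h_t(q)\ge-Ct,\qquad h_t(q_t)\le-ct^\alpha+Ct .
\]
Thus $[h_t]_\alpha$ stays bounded away from zero as $t\to0^+$. By uniqueness, no solution with these data lies in $C([0,T);X^\alpha)$.
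\end{example}

\section{Finite time singularity formation}\label{sec:blowup}

\subsection{The equation at the vertex}

Let $\omg$ be any solution, and write $\omg(t,0)=(-\lmb,\lmb,\mu)$. By \eqref{eq:tangent}, $\nb u(t,0)=L_{\kappa(t)}$, and \eqref{eq:linear} gives
\begin{equation}\label{eq:kappa}
\kappa_1+\kappa_2+\kappa_3=0,\qquad\kappa=(\mu,0,\lmb)-\tfrac13(\lmb+\mu)(1,1,1).
\end{equation}
The flow fixes the vertex, so \eqref{eq:along} becomes $\frac{d}{dt}\ell_i(\omg(t,0))=\kappa_i\,\ell_i(\omg(t,0))$. For $i=1,2,3$, the numbers $\ell_i(\omg(t,0))$ are $2(\kappa_2-\kappa_3)$, $\kappa_3-\kappa_1$ and $\kappa_1-\kappa_2$. Therefore
\begin{equation}\label{eq:gaps}
\frac{d}{dt}(\kappa_j-\kappa_k)=\kappa_i(\kappa_j-\kappa_k)\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
By \eqref{eq:kappa}, this system is equivalent to \eqref{eq:ODE}. In particular $T^*\le T_0$ for every solution. We note in passing that \eqref{eq:gaps} is Vieillefosse's model $\dot A+A^2=\frac13\tr(A^2)I$ \cite{V}, for $A=L_\kappa$.

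\subsection{Proof of Theorem \ref{thm:B}}

Let $(\lmb,\mu)$ solve \eqref{eq:ODE} on $[0,T_0)$, and define $\kappa$ by \eqref{eq:kappa}. The entries of $\kappa$ are ordered like those of $(\mu,0,\lmb)$. So the hypothesis allows us to choose the indices with $\kappa_i\ge\kappa_j>\kappa_k$ at $t=0$. This order persists, since by \eqref{eq:gaps} each difference solves a linear homogeneous equation. The gap $\delta=\kappa_j-\kappa_k>0$ satisfies
\[
3\kappa_i=(\kappa_i-\kappa_j)+(\kappa_i-\kappa_k)\ge\delta,\qquad\text{and hence}\qquad\dot\delta=\kappa_i\delta\ge\tfrac13\delta^2 .
\]
It follows that $T^*\le T_0\le3/\delta(0)<\infty$, and Theorem \ref{thm:A} gives \eqref{eq:BKM}. A solution of \eqref{eq:ODE} with finite lifespan leaves every compact set, so $|\lmb|+|\mu|\to\infty$ as $t\to T_0$. This gives the limit asserted when $T^*=T_0$.

Finally, for any $\lmb_0,\mu_0$, take $\phi\in C_c^\infty(\bbR)$ with $\phi(0)=1$, and put
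\begin{equation}\label{eq:data}
\omg_0(x)=\phi(x_1+x_2)\,(-\lmb_0,\lmb_0,\mu_0).
\end{equation}
This field is smooth and divergence-free, and $\omg_0^1+\omg_0^2\equiv0$. Its support in $\Ub$ is compact, because $|x|\le\sqrt3\,(x_1+x_2)$ there. \qed

\end{document}
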